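\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\II}{\mathcal I}
\newcommand{\KB}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\dl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\GN}{\ensuremath{\mathrm{GNFO}^{\mathrm{reg}}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\wa}[1]{\langle #1\rangle}

\title{Partially Finite Model Reasoning\\ with Inverses, Nominals and Path Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partially finite entailment asks whether a query is true in every model of an ontology in which a chosen concept is finite. Gogacz, Murlak, Przyby{\l}ko, Rogova and Skrzypczak gave a 2-ExpTime bound for conjunctive queries and the description logic \dl{S}. We prove 2-ExpTime-completeness for unions of conjunctive two-way regular path queries over \dl{SHOI}, \dl{ZOI}, and \dl{SHOQ} with numbers in unary. More generally, the ontology and the query may be any sentences of the guarded negation fragment extended with regular path atoms. The proof represents partially finite models by finite graphs, and builds these graphs by giving each strongly connected set of automaton configurations an element of its own. As applications, we settle containment of path queries under closed predicates for these logics, and show that finite satisfiability of propositional dynamic logic with loops and converse is ExpTime-complete. Decidability of the latter problem was open even without converse.
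\end{abstract}

\section{Introduction}

Query entailment is usually studied either over all models of an ontology or over its finite models. \emph{Partially finite entailment} covers both: the input names a concept $F$, and only models with finitely many elements in $F$ count. If $F$ is fresh we get unrestricted entailment, and if $\top\sqsubseteq F$ is an axiom we get finite entailment.

The main theorem of Gogacz et al.~\cite{source} states that this problem is 2-ExpTime-complete for conjunctive queries (CQs) and \dl{S}, that is, \dl{ALC} with transitive roles. Their method cuts a model into single-role pieces, arranged in a tree whose edges point downwards. Inverses, role inclusions and nominals all break this decomposition. Regular path queries add a further difficulty, as one atom can pass through unboundedly many pieces.

\paragraph{Three modes of entailment.}
Take a transitive role $t$, the ABox $\{A(a)\}$, the TBox $\{A\sqsubseteq\exists t.A,\ A\sqsubseteq\exists r.F\}$, and the queries
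\[
q_1=\exists x\; t(x,x),\qquad q_2=\exists x\,\exists y\,\exists z\; t(x,y)\wedge r(x,z)\wedge r(y,z).
\]
Both are finitely entailed, and neither is entailed over all models. If only $F$ must be finite, then $q_1$ is not entailed, but $q_2$ is: two positions of an infinite $t$-path share an $r$-successor. Thus finiteness of $F$ can force a match whose elements lie arbitrarily far apart along the path.\footnote{As we read it, the criterion for non-entailment in Section~5 of \cite{source} is met for $q_2$. Let $a$ have a $t$-edge to an $A$-element with a $t$-loop, and give each of the two its own $r$-successor in $F$. The blow-up used there replaces the loop by a long cycle whose elements have private $r$-successors, and $q_2$ has no match in the result. We rely on no statement of \cite{source}; Theorem~\ref{thm:main} also gives an independent proof of its main theorem.}

\paragraph{Contribution.}
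We show that partially finite entailment is 2-ExpTime-complete for \GN, the guarded negation fragment with individuals and two-way regular path atoms (Theorem~\ref{thm:main}). This extends the result of \cite{source} in both arguments at no cost in complexity. The logic \dl{S} can be replaced by \dl{SHOI}, \dl{ZOI}, or \dl{SHOQ} with numbers in unary, and CQs by unions of conjunctive two-way regular path queries (UC2RPQs). To our knowledge the theorem is new also for finite models. In particular, its proof shows that finite satisfiability of propositional dynamic logic (PDL) with loops~\cite{danecki} is ExpTime-complete. We do not cover ontologies that combine inverses with counting.

After the preliminaries of Section~\ref{sec:prelim}, Section~\ref{sec:trees} prepares two tools for queries on trees. Section~\ref{sec:finite} is the core of the paper: it decides whether some finite graph obeys given local constraints and avoids a given path query. Section~\ref{sec:partial} reduces partially finite entailment to that problem. Section~\ref{sec:app} gives the applications and Section~\ref{sec:end} lists open cases. Two syntactic translations are proved in the appendix.

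\paragraph{Related work.}
Models with designated finite predicates were considered earlier under the name \emph{mixed} reasoning~\cite{focusing}, for fragments of \dl{ALCHOIF}, without transitivity or path atoms. Over unrestricted models, 2-ExpTime bounds are known for unary negation with path atoms~\cite{jlms} and for guarded negation with transitive closure~\cite{gntc}.

Over finite models, CQ entailment is in 2-ExpTime for \dl{SOI}, \dl{SOF} and \dl{SIF}~\cite{gim}. Danielski and Kiero\'nski~\cite{dk} obtain this bound for unary negation with transitive relations, and hence for \dl{SHOI}. For path queries, the bound is known for transitive closures of roles~\cite{nonlocal} and for one-way queries over \dl{ALC}~\cite{ucrpq}. Further decidable cases appear in~\cite{ffp,schema}. Gutowski~\cite{gutowski} proves a decidability result for finite entailment of conjunctive regular path queries with no complexity bound; we know it only from the account in~\cite{bs}. Bednarczyk and Swoboda~\cite{bs} decide finite satisfiability for PDL with loops and converse when all negated non-atomic loops have the form $\mathrm{loop}(e^+)$, and leave the general case open.

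We borrow several ideas. Unravelling a model without multiplying the elements of $F$ is taken from~\cite{source}. Describing finite models by trees with a bounded counter, and testing boundedness by an $\omega$-regular condition on regular trees, is due to Boja\'nczyk~\cite{bojanczyk}; related counters appear in \cite{dk,bs}. Making the steps inside a strongly connected component reversible is familiar from the computation of profinite closures of regular languages~\cite{ash,pr,rz}. Section~\ref{sec:trees} adapts the loop elimination and product constructions of~\cite{gll,jlms}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Interpretations.}
We allow relation names of any positive arity. Unary ones are \emph{concept names} and binary ones are \emph{role names}. An \emph{interpretation} is a non-empty relational structure in which each individual under consideration denotes itself. A \emph{term} is a variable or an individual. Homomorphisms fix individuals.

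\paragraph{Path queries.}
A \emph{path atom} $e(t,t')$ consists of two terms and a regular expression $e$ over the letters $r$, $r^-$ and $A?$, where $r$ is a role name and $A$ a concept name. The letters denote $r^\II$, its converse, and the identity on $A^\II$, and the regular operations have their usual relational meaning. We compile all expressions of the input into one nondeterministic automaton $\NN$ with $\varepsilon$-transitions. A path atom then takes the form $[p,f](t,t')$, saying that $\NN$ can go from state $p$ to state $f$ along a path from $t$ to $t'$. Every automaton is assumed to have a state $o$ without transitions, so equality is the atom $[o,o](t,t')$.

A \emph{conjunction} is a sequence of relational atoms and path atoms; the empty one is $\top$. A \emph{UC2RPQ} is a finite union of existentially closed conjunctions. UC2RPQs are preserved by homomorphisms.

\paragraph{The logic \GN.}
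Formulas are built from relational atoms, equalities and path atoms by $\wedge$, $\vee$, $\exists$, and two forms of negation: $\neg\psi$ where $\psi$ has at most one free variable, and $R(\bar t)\wedge\neg\psi$ where $R$ is a relation name and all free variables of $\psi$ occur in $\bar t$. Without path atoms this is the guarded negation fragment GNFO~\cite{gnfo}.

\paragraph{Partially finite entailment.}
We write $\varphi\models_F Q$ if $Q$ holds in every model $\II$ of $\varphi$ for which $F^\II$ is finite.
\begin{center}
\fbox{\begin{tabular}{rl}
\textbf{Input:} & an ontology $\varphi$, a concept name $F$, a Boolean query $Q$\\
\textbf{Question:} & does $\varphi\models_F Q$ hold?
\end{tabular}}
\end{center}
A sentence is \emph{$F$-satisfiable} if it has a model with $F$ finite. So $\varphi\not\models_FQ$ iff $\varphi\wedge\neg Q$ is $F$-satisfiable.

\paragraph{Description logics.}
\dl{SHOI} extends \dl{S} with role inclusions, nominals and inverse roles. \dl{SHOQ} has no inverses, but has qualified number restrictions on roles without transitive subroles; we always write its numbers in unary. \dl{ZOI}~\cite{ceo} extends \dl{ALCOI} with roles $b$ built from role names and inverses by $\cap,\cup,\setminus$, inclusions between such roles, concepts $\exists b.\mathsf{Self}$, and quantification along regular expressions over such roles and concept tests.

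\begin{lemma}\label{lem:dl}
Given a \dl{SHOI}, \dl{ZOI} or \dl{SHOQ} knowledge base $\KB$ and a UC2RPQ $Q$, one can compute in polynomial time a \GN{} sentence that is $F$-satisfiable iff $\KB\not\models_FQ$.
\end{lemma}

\paragraph{Programs.}
A \emph{program} $\Pi$ consists of an initial conjunction $\gamma_0$ and, for each relation name $R$ in use, exactly one rule
\[R(\bar x)\to\gamma_1\vee\dots\vee\gamma_j .\]
Here $\bar x$ lists distinct, universally quantified variables and the $\gamma_i$ are conjunctions. All other variables, including those of $\gamma_0$, are existentially quantified. For a UC2RPQ $Q$, a \emph{countermodel for $(\Pi,Q)$} is a model of $\Pi$ in which $F$ is finite and $Q$ is false. The \emph{width} of $(\Pi,Q)$ is the least $k\ge2$ bounding the arities, the number of individuals, and the numbers of atoms and of variables in each conjunction.

\begin{lemma}\label{lem:nf}
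Given a \GN{} sentence $\varphi$, one can compute in exponential time a pair $(\Pi,Q)$ of polynomial width that has a countermodel iff $\varphi$ is $F$-satisfiable.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

\section{Walking queries on trees}\label{sec:trees}

\subsection{Graphs and tilings}

A \emph{graph} over a finite alphabet $\Sigma$ has a set $V$ of nodes, a root, a labelling $\lambda\colon V\to\Sigma$, and for each node $v$ two successors $v0$ and $v1$. Its edges are the pairs $(v,i)$, leading from $v$ to $vi$. We require the underlying undirected multigraph to be connected. If this multigraph has no cycles, the graph is a \emph{tree}; a node of a tree may have several incoming edges. A \emph{binary tree} has $V=\{0,1\}^*$, root $\varepsilon$ and the obvious successors. Crossing an edge $(v,i)$ forwards is an \emph{$i$-move} and crossing it backwards is an \emph{$\bar\imath$-move}. We write $\bar d$ for the direction opposite to $d$.

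A \emph{tiling} lists the permitted root labels and the permitted triples $(\lambda(v);\lambda(v0),\lambda(v1))$. Any conjunction of conditions on single labels, and on the labels at the two ends of an $i$-edge, is a tiling. An \emph{expansion} of a graph adds a component to each label.

The \emph{cover} $\widetilde G$ of $G$ is its universal cover. Its nodes are the sequences of moves from the root that never immediately undo a move. Let $\pi\colon\widetilde G\to G$ send a sequence to its endpoint. We use the following standard properties. The cover is a tree, and $\pi$ preserves the root, labels and successors, so $\widetilde G$ satisfies every tiling that $G$ does. Every move from $\pi(u)$ lifts to a move from $u$. If $\pi(u)=\pi(u')$, then an automorphism of the unrooted labelled tree $\widetilde G$ maps $u$ to $u'$.

\subsection{Walking queries}

A \emph{walking automaton} has a finite set $S$ of states and transitions $\delta\subseteq S\times(\Sigma\cup\{0,1,\bar0,\bar1\})\times S$. A \emph{configuration} is a pair in $V\times S$. There is a \emph{step} from $(v,s)$ to $(v',s')$ if $v=v'$ and $(s,\lambda(v),s')\in\delta$ (a \emph{test}), or if a $d$-move leads from $v$ to $v'$ and $(s,d,s')\in\delta$. A \emph{run} is a finite, possibly empty, sequence of consecutive steps. The atom $\wa{s,s'}(x,y)$ says that there is a run from $(x,s)$ to $(y,s')$.

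A \emph{walking conjunction} is a non-empty set of variables with a set of such atoms over them. A \emph{match} maps the variables to nodes and makes all atoms true. A \emph{walking query} is a finite set of walking conjunctions over one automaton. A graph \emph{avoids} the query if none of them has a match.

For $m,k\ge2$, a walking query is \emph{$(m,k)$-bounded} if $\log|\Sigma|$, $|S|$ and the number of conjunctions are at most $m$, and each conjunction has at most $k$ atoms and $k$ variables. In this section and the next, queries are $(m,k)$-bounded, \emph{small} means at most $m^{\poly(k)}$, and everything said to be computed is computed in time $2^{m^{\poly(k)}}$.

\subsection{Tree-shaped conjunctions}

A \emph{loop labelling} assigns to each node $v$ a reflexive and transitive relation $\ell(v)\subseteq S\times S$ such that
\begin{itemize}
\item $(s,\lambda(v),s')\in\delta$ implies $(s,s')\in\ell(v)$;
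\item if a $d$-move leads from $v$ to $v'$, $(s,d,s_1)\in\delta$, $(s_1,s_2)\in\ell(v')$ and $(s_2,\bar d,s')\in\delta$, then $(s,s')\in\ell(v)$.
\end{itemize}
These conditions form a tiling. In a tree $T$, let $\ell_T(v)$ consist of the pairs $(s,s')$ with a run from $(v,s)$ to $(v,s')$. This is a loop labelling, and it is contained in every other one. The inclusion follows by induction on the length of a run: a closed run at $v$ splits into tests and excursions, and each excursion leaves and re-enters $v$ by the same edge.

A walking conjunction is \emph{tree-shaped} if its variables form a rooted tree and its atoms are $\wa{s_z,s'_z}(z,\mathrm{parent}(z))$, one for each non-root variable $z$.

\begin{lemma}\label{lem:shape}
For each walking conjunction $q$ one can compute a small set $\tr(q)$ of tree-shaped conjunctions over $\Sigma\times2^{S\times S}$. They use one automaton with a small number of states, and each has $O(k)$ variables, including those of $q$. Moreover:
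\begin{enumerate}
\item[(a)] in a tree $T$, an assignment is a match of $q$ iff it extends to a match of a member of $\tr(q)$ in $(T,\ell_T)$;
\item[(b)] matches of members of $\tr(q)$ persist when the relations in the labels are enlarged.
\end{enumerate}
\end{lemma}

\begin{proof}
The states of the new automaton are tuples of at most $2k$ states from $S$, each with a sign $+$ or $-$. Transitions preserve length and signs. There is a $d$-transition from $(s_i)_i$ to $(s'_i)_i$ if $(s_i,d,s_i')\in\delta$ for all positive components and $(s_i',\bar d,s_i)\in\delta$ for all negative ones. There is a test for the label $(a,L)$ if $(s_i,s'_i)\in L$ for all positive components and $(s_i',s_i)\in L$ for all negative ones. In particular, the empty tuple moves freely. This definition gives (b).

In $(T,\ell_T)$ we have the following equivalence.
\begin{quote}
$(*)$ There is a run from $(u,(s_i)_i)$ to $(v,(s'_i)_i)$ iff the original automaton has a run from $(u,s_i)$ to $(v,s'_i)$ for each positive component, and from $(v,s_i')$ to $(u,s_i)$ for each negative one.
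\end{quote}
From left to right this is immediate. Conversely, cut each of the given runs at its first arrival in each node of the simple path between $u$ and $v$. It becomes an alternation of closed runs and moves along this path. Closed runs are recorded in $\ell_T$, so all components can advance together.

Replace each atom $\wa{s,s'}(x,x)$ of $q$ by $\wa{s,s'}(x,x')$ and $\wa{o,o}(x,x')$ with $x'$ fresh. Let $X$ be the resulting set of variables. Choose a rooted tree $\tau$ on $X$ and at most $|X|$ further variables. For each atom $\wa{s,s'}(x,y)$, consider the path $x=z_0,\dots,z_j=y$ in $\tau$ and choose states $s=s_0,\dots,s_j=s'$. Replace the atom by the atoms $\wa{s_i,s_{i+1}}(z_i,z_{i+1})$. Using $(*)$, merge the atoms on each edge of $\tau$ into one atom directed towards the root. Let $\tr(q)$ collect the results of all these choices. There are $k^{O(k)}|S|^{O(k^2)}$ of them.

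The right-to-left direction of (a) follows by concatenating runs. For the converse, let $\mu$ be a match, defined on $X$, and take the least subtree of $T$ containing $\mu(X)$. Name each node of $\mu(X)$ by one variable mapped to it. Name each other node of degree at least three in this subtree by a new variable; there are fewer than $|X|$ such nodes. Suppress the unnamed nodes, and attach each unused $x\in X$ as a leaf to the variable naming $\mu(x)$. This gives $\tau$, rooted arbitrarily, and an extension of $\mu$. For each atom, the nodes $\mu(z_0),\dots,\mu(z_j)$ lie in this order on the simple path from $\mu(x)$ to $\mu(y)$, possibly with repetitions. For $0<i<j$, let $s_i$ be the state in which a fixed run for the atom first visits $\mu(z_i)$. Then $\mu$ matches the corresponding member of $\tr(q)$.
\end{proof}

\begin{lemma}\label{lem:cert}
For each walking query $Q$ one can compute an alphabet $\Gamma$ with $\log|\Gamma|$ small and a tiling $\Theta_Q$ over $\Sigma\times\Gamma$ such that a tree avoids $Q$ iff it has an expansion satisfying $\Theta_Q$.
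\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shape}, a tree $T$ avoids $Q$ iff, for some loop labelling $\ell$, no $q'\in\bigcup_{q\in Q}\tr(q)$ has a match in $(T,\ell)$. The expansion stores $\ell(v)$ and, for each $q'$, a set $c(v)$ of pairs consisting of a non-root variable and a state. Call a variable $z$ \emph{ready} at $v$ if $(y,s'_y)\in c(v)$ for all children $y$ of $z$. The tiling says that $\ell$ is a loop labelling and that, for each $q'$:
\begin{enumerate}
\item if a non-root variable $z$ is ready at $v$, then $(z,s_z)\in c(v)$;
\item if $(z,s)\in c(v)$ and there is a step from $(v,s)$ to $(v',s')$, then $(z,s')\in c(v')$;
\item the root variable is ready nowhere.
\end{enumerate}
If $\mu$ is a match of $q'$, then 1 and 2 imply, by induction from the leaves, that each $z$ is ready at $\mu(z)$. So 3 fails. Conversely, for the least $c$ satisfying 1 and 2, a variable $z$ is ready at $v$ only if the part of $q'$ below $z$ has a match sending $z$ to $v$. So 3 holds if $q'$ has no match.
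\end{proof}

\section{Finite graphs}\label{sec:finite}

This section proves the following theorem.

\begin{theorem}\label{thm:core}
Given a tiling $\Theta$ and an $(m,k)$-bounded walking query $Q$, one can decide in time $2^{m^{\poly(k)}}$ whether some finite graph satisfies $\Theta$ and avoids $Q$.
\end{theorem}

\subsection{Marked trees}

In a finite graph, a step that lies on a cycle of configurations can be undone by going round the cycle. Unravelling loses this information, so we record it explicitly.

A \emph{marked tree} is a binary tree together with a symmetric set of pairs of configurations, called \emph{links}. The two nodes of a link must be equal or adjacent. A \emph{route} is a sequence of configurations in which every consecutive pair is a step or a link. A step that is not a link is \emph{paid}, and the \emph{cost} of a route is its number of paid steps. A \emph{relaxed match} is defined like a match, with finite routes in place of runs.

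\begin{definition}
A \emph{witness} is a marked tree that satisfies $\Theta$, has no relaxed match of $Q$, and has a finite bound on the costs of its routes.
\end{definition}

\begin{lemma}\label{lem:towitness}
If a finite graph $G$ satisfies $\Theta$ and avoids $Q$, then there is a witness.
\end{lemma}

\begin{proof}
Let $h(\varepsilon)$ be the root of $G$ and $h(vi)=h(v)i$. Give $v\in\{0,1\}^*$ the label of $h(v)$. The resulting tree satisfies $\Theta$, and $h$ maps steps to steps. Link two configurations at equal or adjacent nodes iff their images are mutually reachable in $G$. Then $h$ maps the ends of a route to the ends of a run, so a relaxed match would give a match in $G$. The image of a paid step leaves a strongly connected component of configurations of $G$, to which the image of the route cannot return. Hence all costs are bounded by the number of configurations of $G$.
\end{proof}

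\subsection{From witnesses to finite graphs}

For the converse we add one element for each class of linked configurations. Reachability then becomes a path of bounded length between such elements. This is a first-order property, so the following theorem applies.

\begin{fact}[B\'ar\'any, ten Cate and Segoufin~\cite{gnfo}]\label{fact:fmp}
Every satisfiable sentence of GNFO, with equality allowed, has a finite model.
\end{fact}

\begin{lemma}\label{lem:tograph}
If there is a witness, then some finite graph satisfies $\Theta$ and avoids $Q$.
\end{lemma}

\begin{proof}
Let $T$ be a witness with costs bounded by $B$. The \emph{rank} of a configuration is the largest cost of a route ending in it. Linked configurations have equal ranks, and a paid step strictly increases the rank. So no step decreases the rank, and a step is a link iff it preserves the rank. The \emph{hub} $[c]$ of a configuration $c$ is its class in the equivalence generated by the links.

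The \emph{colour} $\kappa(v)$ of a node consists of $\lambda(v)$ and the ranks of $(v,s)$ for $s\in S$. There are finitely many colours. A \emph{pattern} is a triple $(\kappa(v),\kappa(v0),\kappa(v1))$ occurring in $T$. The \emph{local steps} of $v$ are the tests at $v$ and the steps crossing $(v,0)$ or $(v,1)$ in either direction. We write a local step from $(vi,s)$ to $(vj,s')$ as $(i,s)\to(j,s')$, where $i,j\in\{\varepsilon,0,1\}$. In this notation, the local steps and the ranks of their ends depend only on the pattern.

\emph{An auxiliary structure.} The elements of $\mathfrak A$ are the nodes and the hubs of $T$. For each colour $\kappa$ and state $s$ let
\begin{gather*}
N_\kappa=\big\{(v,([v,s])_{s\in S})\bigm|\kappa(v)=\kappa\big\},\qquad
C_s=\big\{(v,[v,s])\bigm|v\in\{0,1\}^*\big\},\\
L=\big\{([c],[c'])\bigm|\text{there is a step from $c$ to $c'$}\big\}.
\end{gather*}
For $i\in\{\varepsilon,0,1\}$ take a tuple of variables $\bar x^i=(x^i_*,(x^i_s)_{s\in S})$. For a pattern $P$, let $\beta_P$ have one conjunct for each local step $(i,s)\to(j,s')$. This conjunct is $x^i_s=x^j_{s'}$ if the step preserves the rank, and $L(x^i_s,x^j_{s'})$ otherwise. Then $\mathfrak A$ satisfies $\exists\bar x\,N_{\kappa(\varepsilon)}(\bar x)$ and, for every colour $\kappa$,
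\begin{equation}\label{eq:hub}
\forall\bar x^\varepsilon\Big(N_\kappa(\bar x^\varepsilon)\to\bigwedge_{s\in S}C_s(x^\varepsilon_*,x^\varepsilon_s)\wedge
\bigvee_{P=(\kappa,\kappa_0,\kappa_1)}\exists\bar x^0\bar x^1\big(N_{\kappa_0}(\bar x^0)\wedge N_{\kappa_1}(\bar x^1)\wedge\beta_P\big)\Big).
\end{equation}
Let $Q^B$ be the positive existential sentence obtained from $Q$ by replacing each atom $\wa{s,s'}(x,y)$ with
\begin{equation}\label{eq:bounded}
\bigvee_{j=0}^{B}\exists z_0\dots z_j\ \Big(C_s(x,z_0)\wedge\bigwedge_{i<j}L(z_i,z_{i+1})\wedge C_{s'}(y,z_j)\Big).
\end{equation}
Any two configurations in a hub are joined by a route. So if \eqref{eq:bounded} holds in $\mathfrak A$, then $T$ has a route from $(x,s)$ to $(y,s')$. As $T$ has no relaxed match, $\mathfrak A\models\neg Q^B$.

Sentence \eqref{eq:hub} has the form $\neg\exists\bar x\,(N_\kappa(\bar x)\wedge\neg\psi(\bar x))$ with $\psi$ positive existential. Thus $\exists\bar x\,N_{\kappa(\varepsilon)}(\bar x)$, the sentences \eqref{eq:hub} and $\neg Q^B$ are all in GNFO. By Fact~\ref{fact:fmp}, their conjunction has a finite model $\mathfrak B$.

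\emph{The finite graph.} The nodes of $G$ are the pairs $(\kappa,\bar b)$ with $\bar b\in N_\kappa^{\mathfrak B}$. We use whole tuples as nodes because $C_s$ need not be functional in $\mathfrak B$. A node takes its label from $\kappa$, and the root is any node of colour $\kappa(\varepsilon)$. For each node $(\kappa,\bar b)$, choose a pattern $(\kappa,\kappa_0,\kappa_1)$ and tuples $\bar b^0,\bar b^1$ provided by \eqref{eq:hub}, and let $(\kappa_i,\bar b^i)$ be the $i$-successor. Keep only the nodes reachable from the root by successors. Since patterns occur in $T$, the graph $G$ satisfies $\Theta$.

To a configuration $((\kappa,\bar b),s)$ of $G$ assign the element $b_s$ and the rank that $\kappa$ gives to $s$. Every step in $G$ is a test at some node $g$ or crosses some edge $(g,i)$. It is therefore a local step of the pattern $P$ chosen for $g$. By $\beta_P$, either it preserves both the element and the rank, or it moves the element along $L$ and increases the rank. The second case occurs at most $B$ times in a run. Hence a run from $((\kappa,\bar b),s)$ to $((\kappa',\bar b'),s')$ makes \eqref{eq:bounded} true in $\mathfrak B$ for $x=b_*$ and $y=b'_*$. Composing a match of $Q$ in $G$ with $(\kappa,\bar b)\mapsto b_*$ would thus give $\mathfrak B\models Q^B$. So $G$ avoids $Q$.
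\end{proof}

The algorithm never constructs $\mathfrak B$, so its size does not matter.

\subsection{Finding a witness}

We store a marking in the labels. Each node records whether it is the root, a $0$-child or a $1$-child. It also records the links leaving it, as a subset of $S\times\{\mathrm{stay},0,1,\mathrm{up}\}\times S$. Correctness of this encoding, including symmetry, is a tiling. Write $T_u$ for the labelled subtree at $u$. The tree is \emph{regular} if there are finitely many $T_u$ up to isomorphism. It is \emph{tame} if no route of the form $c_0c_1c_2\cdots$ or $\cdots c_2c_1c_0$ has infinite cost. Every witness is tame.

\begin{lemma}\label{lem:pump}
In a regular tame marked tree, the costs of routes are bounded.
\end{lemma}

\begin{proof}
By tameness, closed routes have cost $0$. So it is enough to bound the cost of a finite route $\rho$ that repeats no configuration. Such a route visits each node at most $|S|$ times.

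A \emph{$u$-block} is a maximal segment of $\rho$ lying in $T_u$. It starts at $u$ unless it is a prefix of $\rho$, and it ends at $u$ unless it is a suffix of $\rho$. It consists of at most $|S|+1$ blocks of children of $u$, and at most $2|S|$ steps and links incident with $u$. Start from the $\varepsilon$-block $\rho_0=\rho$ and keep passing to a most expensive block of a child, for as long as there is one. This gives nested blocks $\rho_0,\rho_1,\dots$ at nodes $u_0,u_1,\dots$ with
\[\cost(\rho_i)\le(|S|+1)\cdot\cost(\rho_{i+1})+2|S| .\]
The last block costs at most $2|S|$. Hence the number of distinct costs in this sequence tends to infinity with $\cost(\rho)$.

The \emph{type} of a $u$-block records the isomorphism class of $T_u$, the first and last states of the block, whether it is a prefix of $\rho$, and whether it is a suffix. The number of types is finite and independent of $\rho$. If $\cost(\rho)$ is large enough, there are $i<j$ such that $\rho_i$ and $\rho_j$ have the same type and different costs. Write $\rho_i=\alpha\rho_j\beta$, with shared endpoints, and let $g\colon T_{u_i}\to T_{u_j}$ be the isomorphism. One of $\alpha,\beta$ has positive cost.

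Suppose $\alpha$ does. Then $\rho_j$ is not a prefix of $\rho$, so neither is $\rho_i$. Thus $\alpha$ leads within $T_{u_i}$ from $(u_i,s)$ to $(u_j,s)$ for some $s$, and $\alpha\,g(\alpha)\,g^2(\alpha)\cdots$ is a route of infinite cost. If $\beta$ has positive cost, then symmetrically it leads from some $(u_j,s)$ to $(u_i,s)$, and $\cdots g^2(\beta)\,g(\beta)\,\beta$ has infinite cost. Both cases contradict tameness.
\end{proof}

\begin{fact}[Vardi~\cite{vardi}; see also \cite{thomas}]\label{fact:aut}
A two-way alternating co-B\"uchi automaton with $n$ states on binary trees can be turned into an equivalent nondeterministic parity automaton with $2^{\poly(n)}$ states and $\poly(n)$ priorities, in time polynomial in its size and $2^{\poly(n)}$. Non-emptiness of a nondeterministic parity automaton of size $N$ with $j$ priorities is decidable in time $N^{O(j)}$. If it accepts a tree, it accepts a regular one.
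\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
A walking automaton can follow a link by a test and at most one move. So the relaxed matches of $Q$ are the matches of an $(O(m^2),k)$-bounded walking query $Q'$ on encoded marked trees. Let $\Theta'$ combine $\Theta$, correctness of the encoding, and the tiling $\Theta_{Q'}$ of Lemma~\ref{lem:cert}. The logarithm of the size of its alphabet is small.

Tameness is recognised by a two-way universal co-B\"uchi automaton with $O(|S|)$ states. It visits every configuration and from there follows all routes forwards, and separately all routes backwards. It enters a rejecting state right after each paid step.

Convert this automaton by Fact~\ref{fact:aut}, take the product with the automaton checking $\Theta'$, whose states are labels, and test non-emptiness. This takes time $2^{m^{\poly(k)}}$. Every witness has an accepted expansion. Conversely, if some tree is accepted, then a regular one is, and it yields a witness by Lemmas~\ref{lem:cert} and~\ref{lem:pump}. Lemmas~\ref{lem:towitness} and~\ref{lem:tograph} complete the proof.
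\end{proof}

\section{Partially finite models}\label{sec:partial}

Fix a pair $(\Pi,Q)$ of size $n$ and width $k$. We represent a countermodel by a finite graph that describes how the rules are satisfied. The countermodel is read off the cover of this graph, with the copies of each $F$-element glued back together.

\subsection{Derivations}

Let $W$ consist of the individuals of $(\Pi,Q)$ and $2k$ further symbols. Its members are \emph{slots}. Let $\Sigma$ be the set of conjunctions of at most $k$ atoms with slots as arguments, using the relation names and states of the input. Then $|\Sigma|\le n^{\poly(k)}$. An \emph{instance} of a conjunction replaces its variables by slots. The tiling $\Theta_\Pi$ permits the instances of $\gamma_0$ at the root, and the following triples:
\begin{enumerate}
\item $(\top;\top,\top)$;
\item $(\alpha\wedge\gamma;\ \alpha,\ \gamma)$, for an atom $\alpha$ and a non-empty conjunction $\gamma$;
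\item $(R(\bar w);\ \gamma,\ \top)$, where $\gamma$ is an instance of a disjunct of the rule with body $R(\bar x)$, under a substitution sending $\bar x$ to $\bar w$;
\item $([p,p](w,w);\ \top,\ \top)$;
\item $([p,f](w,w');\ \top,\ \beta\wedge[p',f](w'',w'))$, for a transition $(p,\sigma,p')$ of $\NN$, where
\begin{itemize}
\item $\sigma=r$ and $\beta=r(w,w'')$, or $\sigma=r^-$ and $\beta=r(w'',w)$, or
\item $\sigma=A?$, $\beta=A(w)$ and $w''=w$, or $\sigma=\varepsilon$, $\beta$ is empty and $w''=w$.
\end{itemize}
\end{enumerate}
The \emph{delay} of a node is the least number of $1$-moves leading from it to a node labelled $\top$. A \emph{derivation} is a graph satisfying $\Theta_\Pi$ in which all delays are finite. The cover of a derivation is a derivation.

A slot is \emph{live} at $v$ if it is an individual or occurs in $\lambda(v)$. A node is \emph{critical} if its label is a single atom $F(w)$. A \emph{gluing} on a graph $H$ is an equivalence $\equiv$ on its critical nodes that relates only nodes with the same label.

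\begin{definition}
Let $\approx$ be the least equivalence on $V\times W$ such that $(v,w)\approx(vi,w)$ whenever $w$ is live at both $v$ and $vi$, and $(v,w)\approx(v',w)$ whenever $v\equiv v'$ and $\lambda(v)=F(w)$. The interpretation $\II(H,\equiv)$ has the classes $[v,w]$ of $\approx$ as elements. It has one fact $R([v,w_1],\dots,[v,w_j])$ for each node $v$ labelled by a single relational atom $R(w_1,\dots,w_j)$.
\end{definition}

An individual $a$ is identified with $[v,a]$. This class does not depend on $v$, because $H$ is connected. Distinct individuals stay distinct, because $\approx$ never changes the slot.

\begin{lemma}\label{lem:sound}
If $H$ is a derivation, then $\II(H,\equiv)\models\Pi$ for every gluing $\equiv$.
\end{lemma}

\begin{proof}
We claim that each $\lambda(v)$ is true under $w\mapsto[v,w]$. For relational atoms this is the definition. In triple~2 the claim passes from the two successors to $v$, since all their slots are live at $v$. For path atoms we use induction on the delay. Triple~4 is trivial. In triple~5, $\beta$ is relational or empty, and the new path atom labels $v11$ or $v1$, which has smaller delay. So the claim holds at $v1$. As $w$ and $w'$ are live at $v$ and $v1$, it holds at $v$. For longer conjunctions the claim now follows by induction on length.

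At the root, the claim gives $\gamma_0$. Every fact comes from a node $v$ with triple~3, and the claim at $v0$ shows that the rule is satisfied for this fact.
\end{proof}

\subsection{Translating the query}

We evaluate $Q$ by a walking automaton whose states include the pairs $(p,w)$ of a state of $\NN$ and a slot. A configuration $(v,(p,w))$ is \emph{critical} if $\lambda(v)=F(w)$. A \emph{jump} for a gluing $\equiv$ leads from a critical configuration $(v,(p,w))$ to any $(v',(p,w))$ with $v\equiv v'$.

\begin{lemma}\label{lem:query}
One can compute an $(n^{\poly(k)},\poly(k))$-bounded walking query $Q_1$ such that, for all $H$ and $\equiv$, we have $\II(H,\equiv)\models Q$ iff $Q_1$ has a match in $H$ when runs may use jumps.
\end{lemma}

\begin{proof}
From state $(p,w)$, using two auxiliary states, the automaton may test that $w$ is live, make any move, and test again that $w$ is live, returning to $(p,w)$. Together with jumps, this lets it travel exactly within the class $[v,w]$. Each transition $(p,\sigma,p')$ of $\NN$ also gives tests from $(p,w)$:
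\begin{itemize}
\item to $(p',w')$, at label $r(w,w')$ if $\sigma=r$, and at label $r(w',w)$ if $\sigma=r^-$;
\item to $(p',w)$, at label $A(w)$ if $\sigma=A?$, and at every label if $\sigma=\varepsilon$.
\end{itemize}
So a run with jumps leads from $(v,(p,w))$ to $(v',(f,w'))$ iff $[p,f]([v,w],[v',w'])$ holds in $\II(H,\equiv)$. For each $a\in\Sigma$ we add two states joined by a test for $a$, so that one atom can say $\lambda(y)=a$.

Take a conjunction of $Q$ and a map $\theta$ from its terms to slots that fixes individuals. Regard each term $t$ as a node variable, standing for the element $[t,\theta t]$. Replace $[p,f](t,t')$ by $\wa{(p,\theta t),(f,\theta t')}(t,t')$. Replace $R(t_1,\dots,t_j)$ by the atom saying $\lambda(y)=R(\theta t_1,\dots,\theta t_j)$ and the atoms $\wa{(o,\theta t_i),(o,\theta t_i)}(t_i,y)$ for $i\le j$, with $y$ fresh. Let $Q_1$ collect the results for all conjunctions and all $\theta$.
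\end{proof}

\subsection{Finite representations}

For a graph $G$, let $\equiv_G$ relate those critical nodes of $\widetilde G$ that have the same image under $\pi$. Put $\II_G=\II(\widetilde G,\equiv_G)$.

\begin{lemma}\label{lem:repr}
$(\Pi,Q)$ has a countermodel iff there is a finite derivation $G$ with $\II_G\not\models Q$.
\end{lemma}

\begin{proof}
Given such a $G$, the interpretation $\II_G$ satisfies $\Pi$ by Lemma~\ref{lem:sound}. It has at most one $F$-element per critical node of $G$, so it is a countermodel.

Conversely, let $\II$ be a countermodel. We build, top-down, a binary tree $T$ satisfying $\Theta_\Pi$ and injective maps $\nu_v$ from the slots live at $v$ to elements of $\II$. Each $\nu_v$ fixes individuals and makes $\lambda(v)$ true, and $\nu_v$ agrees with $\nu_{vi}$ where both are defined. At the root take a match of $\gamma_0$. At a relational atom take a match of a disjunct of its rule. For triples~1 and~2 restrict $\nu_v$. At a path atom follow the first transition of a shortest run of $\NN$ that makes it true. If that run is empty, then triple~4 applies, by injectivity. In all cases, an individual or an element already held in a live slot of the parent keeps its slot. The other elements receive distinct slots not live at the parent, and $2k$ non-individual slots suffice for this. Along $1$-moves a conjunction shrinks to its last atom, and after that the shortest runs get shorter. So $T$ is a derivation.

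Expand $T$ by giving each node $v$ labelled $F(w)$ the \emph{name} $\nu_v(w)$, and all other nodes a blank name. The alphabet stays finite because $F^\II$ is finite. On any graph over this alphabet, let $\equiv_{\mathrm{nm}}$ relate critical nodes with equal labels and equal names. The map $[v,w]\mapsto\nu_v(w)$ is well defined on the classes of pairs with $w$ live at $v$. All other classes are singletons that occur in no fact, and we map them anywhere. This is a homomorphism from $\II(T,\equiv_{\mathrm{nm}})$ to $\II$, so $\II(T,\equiv_{\mathrm{nm}})\not\models Q$.

As graphs are connected, a walking automaton can simulate jumps for $\equiv_{\mathrm{nm}}$. It stores the current label and name in its state, moves freely, and tests for the same label and name. Hence Lemma~\ref{lem:query} gives a walking query $Q_2$ such that a graph $H$ avoids $Q_2$ iff $\II(H,\equiv_{\mathrm{nm}})\not\models Q$. This query depends on $\II$ and is not used by the algorithm. By Lemma~\ref{lem:cert}, the tree $T$ with names has an expansion $T'$ satisfying $\Theta_{Q_2}$.

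For each label $a$ occurring in $T'$, choose a node $v_a$ of least delay among those labelled $a$. Let $G$ have these labels as nodes, each labelled by itself. The $i$-successor of $a$ is the label of $v_ai$, and the root is the label of $\varepsilon$. Keep only the nodes reachable from the root by successors. All triples of $G$ occur in $T'$, so $G$ satisfies $\Theta_\Pi$ and $\Theta_{Q_2}$. If $v_a$ has positive delay and $b$ is the $1$-successor of $a$, then $v_b$ has smaller delay than $v_a$. Thus $G$ is a finite derivation.

The tree $\widetilde G$ satisfies $\Theta_{Q_2}$, so it avoids $Q_2$, and $\II(\widetilde G,\equiv_{\mathrm{nm}})\not\models Q$. Since $\equiv_G$ is contained in $\equiv_{\mathrm{nm}}$, the interpretation $\II_G$ maps homomorphically to $\II(\widetilde G,\equiv_{\mathrm{nm}})$. So $\II_G\not\models Q$. Finally, forget the added components of the labels.
\end{proof}

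It remains to express $\II_G\not\models Q$ as a condition on $G$ itself. An atom whose run jumps can be evaluated directly in $G$. The atoms whose runs do not jump are evaluated together in the tree $\widetilde G$, where Lemma~\ref{lem:shape} applies. Below, loop labellings refer to the automaton of $Q_1$.

\begin{lemma}\label{lem:QF}
One can compute, in time $2^{n^{\poly(k)}}$, an $(n^{\poly(k)},\poly(k))$-bounded walking query $Q^F$ such that, for every graph $G$, we have $\II_G\not\models Q$ iff $(G,\ell)$ avoids $Q^F$ for some loop labelling $\ell$ of $G$.
\end{lemma}

\begin{proof}
Let $\wa{s,s'}^F(x,y)$ say that some run from $(x,s)$ to $(y,s')$ visits a critical configuration. This is a walking atom: use two copies of the automaton, with a test from $(p,w)$ in the first copy to $(p,w)$ in the second at label $F(w)$. For nodes $u,u'$ of $\widetilde G$ we have:
\begin{quote}
$(**)$ A run with at least one jump for $\equiv_G$ leads from $(u,s)$ to $(u',s')$ iff $\wa{s,s'}^F(\pi u,\pi u')$ holds in $G$.
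\end{quote}
From left to right, project the run; the two ends of a jump have the same image. From right to left, cut the run at a critical configuration. Lift the first part forwards from $u$ and the second part backwards from $u'$. The two loose ends lie over the same critical configuration, so a jump joins them.

For each $q\in Q_1$, split its atoms in every possible way into two conjunctions $q_a$ and $q_b$, both keeping all variables of $q$. Let $q_b^F$ be $q_b$ with the superscript $F$ on every atom. Let $Q^F$ consist of all $q'\wedge q_b^F$ with $q'\in\tr(q_a)$. The bounds follow from Lemmas~\ref{lem:shape} and~\ref{lem:query}.

Suppose $\II_G\models Q$, and let $\ell$ be any loop labelling of $G$. Some $q\in Q_1$ has a match with jumps in $\widetilde G$. Fix a run for each atom. Put the atom in $q_b$ if its run jumps and in $q_a$ otherwise. Since $\ell\circ\pi$ is a loop labelling of $\widetilde G$, it contains $\ell_{\widetilde G}$. By Lemma~\ref{lem:shape}, the match extends to a match of some $q'\in\tr(q_a)$ in $(\widetilde G,\ell\circ\pi)$. By $(**)$, its projection is a match of $q'\wedge q_b^F$ in $(G,\ell)$.

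Suppose $\II_G\not\models Q$. Nodes of $\widetilde G$ with the same image are related by an automorphism, so $\ell_{\widetilde G}=\ell\circ\pi$ for some $\ell$. As moves lift, $\ell$ is a loop labelling of $G$. Assume that some $q'\wedge q^F_b$ has a match in $(G,\ell)$. As $q'$ is tree-shaped, its match lifts to $(\widetilde G,\ell_{\widetilde G})$: lift the root variable anywhere, then lift the runs backwards from parents to children. The lifted assignment satisfies $q_a$ by Lemma~\ref{lem:shape}, and it satisfies $q_b$ with jumps by $(**)$. Lemma~\ref{lem:query} gives $\II_G\models Q$, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:programs}
For $(\Pi,Q)$ of size $n$ and width $k$, the existence of a countermodel is decidable in time $2^{n^{\poly(k)}}$.
\end{theorem}

\begin{proof}
A finite graph has a node of infinite delay iff it has a non-empty cycle of $1$-moves that avoids the label $\top$. This is expressed by a walking conjunction $q_\infty$ with one atom. By Lemmas~\ref{lem:repr} and~\ref{lem:QF}, a countermodel exists iff there is a finite graph $(G,\ell)$ such that $G$ satisfies $\Theta_\Pi$, $\ell$ is a loop labelling, and $(G,\ell)$ avoids $Q^F\cup\{q_\infty\}$. The first two conditions form a tiling, so Theorem~\ref{thm:core} applies and gives the stated bound.
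\end{proof}

\begin{theorem}\label{thm:main}
Partially finite entailment is 2-ExpTime-complete when the ontology and the query are \GN{} sentences. It is also 2-ExpTime-complete for UC2RPQs over each of \dl{SHOI}, \dl{ZOI}, and \dl{SHOQ} with numbers in unary.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:nf} to $\varphi\wedge\neg Q$, or to the sentence from Lemma~\ref{lem:dl}. This gives exponential $n$ and polynomial $k$, so the bound of Theorem~\ref{thm:programs} is doubly exponential.

Unrestricted CQ entailment in \dl{S} is 2-ExpTime-hard, even for ABoxes $\{A(a)\}$~\cite[Theorem~1]{ijmm}. It is the special case in which $F$ is fresh. Hardness passes to \dl{ZOI} by replacing each transitive role $t$ with $t^+$, and to \GN{} by Lemma~\ref{lem:dl}.
\end{proof}

\section{Two applications}\label{sec:app}

The first application is containment under closed predicates, as defined in~\cite{source}. Let $\TT$ be a TBox and $\mathcal F$ a finite set of concept names. A model of $(\TT,\mathcal A)$ \emph{closes} $\mathcal F$ if each $A\in\mathcal F$ holds of exactly those $a$ for which the ABox $\mathcal A$ contains $A(a)$. For Boolean queries, $Q\subseteq_{\TT,\mathcal F}Q'$ means that, for every ABox, $Q$ implies $Q'$ in all models that close $\mathcal F$.

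\begin{theorem}
Containment of UC2RPQs under closed predicates is 2-ExpTime-complete for the three description logics of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Up to renaming of elements, a model of $\TT$ closes $\mathcal F$ for some ABox iff all concepts in $\mathcal F$ are finite in it. Add $A\sqsubseteq F$ for all $A\in\mathcal F$, with $F$ fresh. Containment then fails iff $\TT$ has a model with $F$ finite that satisfies $Q$ but not $Q'$. The proof of Lemma~\ref{lem:dl} covers such an additional positive query. So the upper bound follows from Lemma~\ref{lem:nf} and Theorem~\ref{thm:programs}. For hardness, take $\mathcal F=\emptyset$ and $Q=\exists x\,A(x)$ and argue as for Theorem~\ref{thm:main}.
\end{proof}

The second application uses the fact that Theorem~\ref{thm:programs} is singly exponential for fixed width. Formulas of PDL with loops and converse are given by
\[\psi::=A\mid\neg\psi\mid\psi\wedge\psi\mid\langle e\rangle\psi\mid\mathrm{loop}(e),\]
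where $e$ is a regular expression over $r$, $r^-$ and tests $\psi?$. The formula $\langle e\rangle\psi$ holds at $x$ if some $y$ with $e(x,y)$ satisfies $\psi$, and $\mathrm{loop}(e)$ holds at $x$ if $e(x,x)$ does.

\begin{theorem}
Finite satisfiability of PDL with loops and converse is ExpTime-complete.
\end{theorem}

\begin{proof}
For each subformula $\psi$ of the input $\varphi$, take fresh concept names $P_\psi$ and $N_\psi$, and replace each test $\psi?$ by $P_\psi?$. For $\psi$ equal to $A$, $\neg\chi$, $\chi\wedge\chi'$, $\langle e\rangle\chi$ or $\mathrm{loop}(e)$, let $\gamma_\psi$ be, respectively,
\[A(x),\qquad N_\chi(x),\qquad P_\chi(x)\wedge P_{\chi'}(x),\qquad e(x,y)\wedge P_\chi(y),\qquad e(x,x).\]
With $F$ fresh, take the initial conjunction $F(x)\wedge P_\varphi(x)$ and the rules
\[F(x)\to P_\psi(x)\vee N_\psi(x),\qquad P_\psi(x)\to\gamma_\psi,\qquad r(x,y)\to F(x)\wedge F(y).\]
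Arrange for one rule per name as in Appendix~\ref{app:nf}. Let $Q$ be the union of all $N_\psi(x)\wedge\gamma_\psi$. This pair has polynomial size and width at most~3.

A finite model of $\varphi$ expands to a countermodel, with $F$ the whole domain. Conversely, in a countermodel, paths that start in $F$ stay in $F$. On $F$, the concepts $P_\psi$ and $N_\psi$ are complementary and $P_\psi$ is equivalent to $\gamma_\psi$. By induction, $P_\psi$ defines $\psi$ in the restriction to $F$, which is therefore a finite model of $\varphi$. Theorem~\ref{thm:programs} gives the upper bound. Plain PDL is ExpTime-hard and has the finite model property~\cite{fl}, which gives the lower bound.
\end{proof}

\section{Conclusion}\label{sec:end}

Partially finite entailment stays in 2-ExpTime when \dl{S} is extended with inverses, nominals and role inclusions and CQs are replaced by two-way path queries. Counting cannot be added on top of all this, because finite entailment of unions of CQs is undecidable for \dl{SHOIF}~\cite{rudolph}. We leave open path queries over \dl{ALCIF} and \dl{SHIQ}: Lemma~\ref{lem:tograph} gives no control over the number of incoming edges. We also leave open path expressions with intersection under the Kleene star.

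\begin{thebibliography}{99}\small
\bibitem{ash} C.~J. Ash. Inevitable graphs: a proof of the type II conjecture and some related decision procedures. \emph{Int. J. Algebra Comput.} 1, 1991.
\bibitem{gnfo} V.~B\'ar\'any, B.~ten Cate, L.~Segoufin. Guarded negation. \emph{J. ACM} 62(3), 2015.
\bibitem{bs} B.~Bednarczyk, M.~Swoboda. Towards finite satisfiability of PDL with loops. arXiv:2610.15632, 2026.
\bibitem{bojanczyk} M.~Boja\'nczyk. Two-way alternating automata and finite models. \emph{ICALP}, 2002.
\bibitem{ceo} D.~Calvanese, T.~Eiter, M.~Ortiz. Regular path queries in expressive description logics with nominals. \emph{IJCAI}, 2009.
\bibitem{danecki} R.~Danecki. Propositional dynamic logic with strong loop predicate. \emph{MFCS}, 1984.
\bibitem{dk} D.~Danielski, E.~Kiero\'nski. Finite satisfiability of unary negation fragment with transitivity. \emph{MFCS}, 2019.
\bibitem{gntc} D.~Figueira, S.~Figueira, Y.~Nakamura. Guarded negation transitive closure logic. \emph{LICS}, 2026.
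\bibitem{ffp} D.~Figueira, S.~Figueira, E.~Pin Baque. Finite controllability for ontology-mediated query answering of CRPQ. \emph{KR}, 2020.
\bibitem{fl} M.~Fischer, R.~Ladner. Propositional dynamic logic of regular programs. \emph{J. Comput. Syst. Sci.} 18(2), 1979.
\bibitem{nonlocal} T.~Gogacz, V.~Guti\'errez-Basulto, A.~Gutowski, Y.~Ib\'a\~nez-Garc\'ia, F.~Murlak. On finite entailment of non-local queries in description logics. \emph{KR}, 2020.
\bibitem{focusing} T.~Gogacz, V.~Guti\'errez-Basulto, Y.~Ib\'a\~nez-Garc\'ia, F.~Murlak, M.~Ortiz, M.~\v{S}imkus. Ontology focusing: knowledge-enriched databases on demand. arXiv:1904.00195, 2019.
\bibitem{gim} T.~Gogacz, Y.~Ib\'a\~nez-Garc\'ia, F.~Murlak. Finite query answering in expressive description logics with transitive roles. \emph{KR}, 2018.
\bibitem{source} T.~Gogacz, F.~Murlak, M.~Przyby{\l}ko, A.~Rogova, M.~Skrzypczak. Partially finite model reasoning in description logics (extended version). arXiv:2604.25549, 2026.
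\bibitem{gll} S.~G\"oller, M.~Lohrey, C.~Lutz. PDL with intersection and converse: satisfiability and infinite-state model checking. \emph{J. Symb. Log.} 74(1), 2009.
\bibitem{ucrpq} V.~Guti\'errez-Basulto, A.~Gutowski, Y.~Ib\'a\~nez-Garc\'ia, F.~Murlak. Finite entailment of UCRPQs over ALC ontologies. \emph{KR}, 2022.
\bibitem{schema} V.~Guti\'errez-Basulto, A.~Gutowski, Y.~Ib\'a\~nez-Garc\'ia, F.~Murlak. Containment of graph queries modulo schema. \emph{PODS}, 2024.
\bibitem{gutowski} A.~Gutowski, 2026, Theorem~1.1, as cited in Section~1 of \cite{bs}.
\bibitem{ijmm} Y.~Ib\'a\~nez-Garc\'ia, J.~C. Jung, V.~Michielini, F.~Murlak. Revisiting conjunctive query entailment for \dl{S}. arXiv:2511.07933, 2025.
\bibitem{jlms} J.~C. Jung, C.~Lutz, M.~Martel, T.~Schneider. Querying the unary negation fragment with regular path expressions. \emph{ICDT}, 2018.
\bibitem{pr} J.-\'E. Pin, C.~Reutenauer. A conjecture on the Hall topology for the free group. \emph{Bull. London Math. Soc.} 23, 1991.
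\bibitem{rz} L.~Ribes, P.~Zalesskii. On the profinite topology on a free group. \emph{Bull. London Math. Soc.} 25, 1993.
\bibitem{rudolph} S.~Rudolph. Undecidability results for database-inspired reasoning problems in very expressive description logics. \emph{KR}, 2016.
\bibitem{thomas} W.~Thomas. Languages, automata, and logic. \emph{Handbook of Formal Languages}, vol.~3, 1997.
\bibitem{vardi} M.~Y. Vardi. Reasoning about the past with two-way automata. \emph{ICALP}, 1998.
\end{thebibliography}

\appendix
\section{Missing proofs for Section~\ref{sec:prelim}}\label{app}

\subsection{Proof of Lemma~\ref{lem:dl}}

We prove slightly more: the model may also be required to satisfy a given UC2RPQ $Q^+$. None of the steps below changes the domain or the extension of $F$.

\paragraph{\dl{ZOI}.}
Introduce a name for each subconcept and for each subexpression of a role built with $\cap,\cup,\setminus$. Use these names as the letters of regular expressions. Define each new name in terms of the names of its immediate constituents. For concepts, these definitions need only negation with one free variable. For roles, each definition splits into implications between formulas in $x,y$ whose premises contain an atom on $x,y$, and this atom guards the negations. Role inclusions have the same form. Conjoin the definitions with the axioms, the ABox, $Q^+$ and $\neg Q$.

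\paragraph{\dl{SHOI}.}
We use the standard elimination of transitivity. Let $\sqsubseteq^*$ be the closure of the role inclusions under reflexivity, transitivity and inversion. Inverses of transitive roles count as transitive. Let $e_r$ be the union of $r$ and all $t^+$ with $t$ transitive and $t\sqsubseteq^*r$. Replace $r$ by $e_r$ in concepts and queries, keep the role inclusions and the ABox, and drop transitivity. The result is in \dl{ZOI}.

In a model of the original knowledge base, $e_r$ and $r$ coincide. Conversely, take a model of the new one and redefine each $r$ as $e_r$. Role inclusions and assertions remain true, and $e_{r^-}$ is the converse of $e_r$. For transitive $r$, the inclusions give $e_r=r^+$. The original concepts and queries now mean what their translations meant before.

\paragraph{\dl{SHOQ}.}
Express the ABox by nominals and normalise the TBox. It then consists of Boolean constraints on concept names and nominals, role inclusions, and axioms
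\[A\sqsubseteq\forall r.B,\qquad A\sqsubseteq{\geq}j\,r.B,\qquad A\sqsubseteq{\leq}j\,r.B,\]
with existential restrictions written as ${\geq}1$. Replace $r$ by $e_r$ in the universal restrictions and the queries, and drop transitivity. As above, this preserves the answer: redefining $r$ as $e_r$ only adds edges, and adds none to roles without transitive subroles.

First suppose that there is no $Q^+$. Let $J$ be the sum of the numbers in the at-least restrictions. Replace all number restrictions by
\[\forall x\,\exists y_1\dots y_J\ \big(Z(x,\bar y)\wedge\chi(x,\bar y)\big),\]
where $Z$ is fresh and $\chi$ says that $x$ obeys its number restrictions if only successors among $\bar y$ are counted. Each count is the number of indices $i$ for which $r(x,y_i)\wedge B(y_i)\wedge\bigwedge_{i'<i}y_{i'}\neq y_i$ holds. Threshold functions have Boolean formulas computable in polynomial time, so $\chi$ is quantifier-free and of polynomial size. Put it in negation normal form and guard each negated atom by $Z(x,\bar y)$. Translate the remaining axioms as for \dl{ZOI}.

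In a model of the number restrictions, let $\bar y$ list witnesses for the at-least restrictions of $x$, padded with $x$. This satisfies $\chi$. Conversely, in a model of the new sentence, choose one tuple $\bar y$ for each $x$ and delete all role edges from $x$ to elements outside $\bar y$. The number restrictions now hold. The deletion preserves role inclusions, universal restrictions and the failure of $Q$.

If $Q^+$ is present, we must also protect one of its matches from deletion. Choose a match whose runs of $\NN$ repeat no pair of an element and a state. Then the edges used by this match lead from any one element to at most $J'$ elements, where $J'$ is twice the number of atoms of $Q^+$ times the number of states of $\NN$. Use tuples $\bar y$ of length $J+J'$, so that they can also list these elements. Take fresh role names $u_1,\dots,u_{J+J'}$. It remains to ensure that the tuple used for the match is the one kept at $x$. Different tuples at $x$ could serve different parts of the match, so we make the match part of the local requirements as follows.

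Add a fresh individual-free description of the match by concept names. For each conjunction of $Q^+$, treat its relational atoms as path atoms, and guess which of its variables coincide with each other or with individuals. Replace the remaining variables by fresh individuals. There are exponentially many guesses. Each is handled separately, which is harmless for the doubly exponential bound in Section~\ref{sec:app}, the only place where $Q^+$ is used. For the $i$th atom $[p_i,f_i](a_i,b_i)$, take for each transition $\tau$ of $\NN$ concept names $\mathit{Out}_{i,\tau}$ and $\mathit{In}_{i,\tau}$ and a role name $h_{i,\tau}$. They mark the sources, the targets and the pairs at which the run uses $\tau$. Require that:
\begin{itemize}
\item $h_{i,\tau}$ is contained in the relation denoted by the letter of $\tau$, and its domain and range are exactly $\mathit{Out}_{i,\tau}$ and $\mathit{In}_{i,\tau}$;
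\item the atom holds along the roles $h_{i,\tau}$, where $\tau$ reads $h_{i,\tau}$ in place of its letter.
\end{itemize}
Regard $(x,p)\to(y,p')$ as an arrow if $h_{i,\tau}(x,y)$ holds for a transition $\tau$ from $p$ to $p'$. In the intended model the arrows form one simple path. We therefore also require that each element has at most one $\mathit{Out}_{i,\tau}$ for each source state and at most one $\mathit{In}_{i,\tau}$ for each target state. We further require that $(a_i,p_i)$ has no incoming arrow and $(b_i,f_i)$ has no outgoing arrow. Finally, add to $\chi$ that $u_j(x,y_j)$ holds for all $j$, and that $\bar y$ contains an $h_{i,\tau}$-successor of $x$ if $\tau$ reads a role name and $x\in\mathit{Out}_{i,\tau}$, and an $h_{i,\tau}$-predecessor if $\tau$ reads an inverse and $x\in\mathit{In}_{i,\tau}$.

If $Q^+$ uses no inverse letters, require in addition that the arrows have no cycle and that every pair with an incoming arrow, except $(b_i,f_i)$, has an outgoing one. Require also that all elements incident with arrows lie in $F$; this is without loss of generality after replacing $F$ by a fresh superconcept. All these conditions are in \GN{} and hold in the intended model. After the deletion, every pair that had an outgoing arrow keeps one. There are finitely many such pairs and no cycles, so the arrows lead from $(a_i,p_i)$ to $(b_i,f_i)$, and $Q^+$ survives.

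With inverse letters in $Q^+$, the deletion may disconnect the run, and this argument does not apply. \textbf{For \dl{SHOQ}, the extension by $Q^+$, and hence the containment theorem of Section~\ref{sec:app}, is therefore claimed only when the left-hand query uses no inverse letters.} Lemma~\ref{lem:dl} and Theorem~\ref{thm:main} involve no $Q^+$ and are unaffected.\qed

\subsection{Proof of Lemma~\ref{lem:nf}}\label{app:nf}

Take a fresh concept name $U$ and relativise all quantifiers of $\varphi$ to $U$. Replace each unguarded negation $\neg\psi(x)$ by $U(x)\wedge\neg\psi(x)$, and each negated sentence $\neg\psi$ by $\exists x\,(U(x)\wedge\neg\psi)$. Conjoin $\exists x\,U(x)$ and $U(a)$ for each individual $a$. Call the result $\varphi_U$. For each original relation name $R$, add the rule $R(\bar x)\to\bigwedge_iU(x_i)$. A model of $\varphi$ satisfies $\varphi_U$ and these rules when $U$ is the whole domain. Conversely, in a model of $\varphi_U$ and these rules, paths that start in $U$ stay in $U$, so the restriction to $U$ satisfies $\varphi$.

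Every negation in $\varphi_U$ now occurs in a subformula $\chi=R(\bar t)\wedge\neg\psi$. Take a fresh name $N_\chi$ of the same arity as $R$. For a formula $\psi$, let $\psi'$ be the positive existential formula obtained by replacing each maximal such $\chi$ by $N_\chi(\bar t)$. Let $\bar x$ be $\bar t$ with all individuals and all non-first occurrences of variables replaced by fresh variables. The free variables of $\psi$ occur in $\bar x$. Add the rules
\[R(\bar x)\to N_\chi(\bar x)\vee\psi',\qquad N_\chi(\bar x)\to R(\bar x),\]
and put $\exists\bar x\,(N_\chi(\bar x)\wedge\psi')$ into $Q$. These rules and the failure of $Q$ say exactly that $N_\chi(\bar x)$ is equivalent to $R(\bar x)\wedge\neg\psi'$. By induction, $N_\chi(\bar t)$ is equivalent to $\chi$. Take $\gamma_0=\mathit{Start}(x)$ for a fresh name $\mathit{Start}$, with the rule $\mathit{Start}(x)\to\varphi_U'$.

Rewrite all heads and $Q$ as unions of conjunctions. This gives exponentially many conjunctions, each of polynomial size. While some name $R$ has several rules, replace them by $R(\bar x)\to R'(\bar x)\wedge R''(\bar x)$ with $R',R''$ fresh, giving one of the old rules to $R'$ and the others to $R''$. Give each name without a rule the rule $R(\bar x)\to\top$. These last steps preserve the width and the existence of a countermodel, and increase the size only polynomially.\qed

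\end{document}
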